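\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\p}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Weakly compressed emulsions]{Weakly Compressed Emulsions: From Surface Tension to the Morse--Witten Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
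Morse and Witten predicted in 1993 that gently squeezed liquid drops repel each other through a logarithmically soft, many-body interaction. We derive this law from the perimeter functional, for drops of unequal sizes in an arbitrary arrangement and with no regularity assumption on their shapes. The relative error is bounded by a power of the compression, independently of the number of drops. We deduce the existence and the elastic energy of stable emulsions near jammed periodic packings, and we reduce the equation of state of ground states to that of a particle system.
\end{abstract}

\maketitle

\section{Introduction}

A concentrated emulsion is made of two fluids, yet it behaves as a solid. Once the drops are too crowded to stay round, every strain changes their area, and surface tension supplies a restoring force. The same is true of a wet foam. For a planar hexagonal array the resulting elasticity was computed by Princen \cite{Pr}. For disordered systems it has become customary, following Durian \cite{Du}, to replace the drops by balls that repel in pairs with a force proportional to their overlap. That model is a basic one in the theory of jamming \cite{OSLN}.

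In three dimensions, however, real drops are expected to behave differently. Morse and Witten \cite{MW} linearized the Young--Laplace equation about a sphere and found that a small contact force $f$ produces an indentation of order $f\log(1/f)$, together with a displacement of order $f$ at every other contact of the same drop. The contact stiffness should therefore vanish at jamming, and the interaction should not be a sum over pairs. Anharmonic behavior was observed numerically in \cite{LGL}. H\"ohler and Cohen-Addad \cite{HC} turned the prediction into an explicit many-body force law; see \cite{HW} for a review, which also discusses unequal drops.

From the point of view of mechanics, the problem is whether this law really is the small compression limit of the surface energy of an emulsion. The existing derivations are formal. They presuppose the shape of the drops and of the contacts, and they do not estimate the neglected terms. The closest rigorous result that we know is due to Alarc\'on and Souam \cite{AS}, who construct single convex equilibrium drops with flat facets of prescribed normals and areas. We know of no earlier derivation of the law for general assemblies, in which the films between drops are themselves unknown and are usually curved.

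From the point of view of analysis, we study the excess area
$$
\sum_{i=1}^N\big(P(E_i)-4\pi r_i^2\big)
$$
of disjoint sets of finite perimeter with volumes $\frac43\pi r_i^3$. The functional is to be linearized about a family of slightly overlapping balls. There are three obstructions. The contacts shrink to points, which have zero capacity for the linearized energy, so a plain linearization loses the constraint. The curvature changes by an amount of order one at each contact, however small the compression. Finally, the estimates must not depend on $N$, although the forces may have very different sizes in different parts of the sample.

We remove the coupling between drops by duality. Disjointness is tested against a constant pressure in a thin cylinder placed across each contact. This pressure is bounded, so each drop is left with a problem whose minimizers are almost minimal surfaces with uniform constants. The selection method of Cicalese and Leonardi \cite{CL}, in the penalized form of \cite{AFM}, then reduces matters to Fuglede's expansion \cite{Fu} for nearly spherical sets. The optimal radii of the cylinders determine the contact forces, and an explicit construction shows that the resulting bound is sharp.

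The main result is Theorem~\ref{thm}. If the overlaps are at most $\e$, then the least excess area equals the explicit energy \eqref{eq.M} up to a relative error $C\e^{2/5}$, where $C$ depends only on the ratio of the largest to the smallest radius. The theorem also identifies the shapes of the drops. Section~\ref{sec.many} contains three consequences. Proposition~\ref{prop.harm} justifies the harmonic model with a logarithmically small stiffness and computes its first correction, which no pair potential can reproduce. Theorem~\ref{thm.per} constructs locally minimizing emulsions near jammed periodic packings and gives their elastic energy. Theorem~\ref{thm.eos} treats global minimizers in the thermodynamic limit, with no restriction at all on the shapes. We do not consider adhesion between drops, and we do not expect the exponent $2/5$ to be optimal.

\medskip

We close this introduction with the notation and the known results that will be used. We fix $\kappa\ge1$, and all radii belong to $[1,\kappa]$. Unless otherwise stated, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $\kappa$. The surface tension equals $1$. The ambient space $\T$ is either $\R^3$ or a flat torus $\R^3/\Gamma$ whose non-zero periods have length greater than $10\kappa$. We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $P$ for the perimeter, for which we refer to \cite{Ma}. Norms of functions on the unit sphere $\Sp$ are written without the domain, and $\nabla$ is the tangential gradient. Expressions such as $f\log f$ are $0$ at $f=0$.

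The relative isoperimetric inequality in unit balls gives, uniformly in $\T$,
\begin{equation}\label{eq.iso}
P(E)\ge c|E|^{2/3}\quad\text{whenever } |E|\le c.
\end{equation}
By the quantitative isoperimetric inequality \cite{FMP}, if $E\subset\R^3$ and $|E|=|B_r|$, then
\begin{equation}\label{eq.fmp}
|E\sd B_r(y)|^2\le C\big(P(E)-4\pi r^2\big)\quad\text{for some }y\in\R^3.
\end{equation}

For $u:\Sp\to(-r,r)$ we set $B_r[u]:=\{\rho\omega:\ \omega\in\Sp,\ 0\le\rho<r+u(\omega)\}$. A set $E\subset\R^3$ is a $(\Lambda,\rho_0)$-minimizer if $P(E)\le P(E')+\Lambda|E\sd E'|$ whenever $E\sd E'$ lies in a ball of radius $\rho_0$. We use the following consequence of Tamanini's regularity theory \cite{Ta}; see \cite{CL,AFM}.
\begin{itemize}
\item[(R)] \emph{Given $\Lambda,\rho_0,\sigma>0$ and $\alpha\in(0,1/2)$, there is $\eta'>0$ such that every $(\Lambda,\rho_0)$-minimizer $E\subset B_{2r}$ with $|E\sd B_r|\le\eta'$ coincides, up to a null set, with some $B_r[u]$ with $\|u\|_{C^{1,\alpha}}\le\sigma$.}
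\end{itemize}

\section{The continuum and the discrete formulations}

\subsection{Setting}
A \emph{configuration} is a finite family $X=(x_i,r_i)_{1\le i\le N}$ in $\T\times[1,\kappa]$. Its overlaps are
$$
\delta_{ij}:=r_i+r_j-\operatorname{dist}(x_i,x_j),\qquad i\ne j,
$$
and $X$ is an \emph{$\e$-packing} if all of them are at most $\e$. We write $B^i:=B_{r_i}(x_i)$.

Fix a small number $\eta=\eta(\kappa)>0$, to be specified in Step~1 of the proof of Proposition~\ref{prop.one}. A set $E\subset\T$ of finite perimeter is a \emph{drop of radius $r$ centered at $x$} if
\begin{equation}\label{eq.drop}
|E|=|B_r|,\qquad |E\sd B_r(x)|\le\eta r^3,\qquad \int_{E\cap B_{2r}(x)}(z-x)\,dz=0.
\end{equation}
Its excess area is $D(E):=P(E)-4\pi r^2$. The barycenter is truncated because, in $\R^3$, a tiny and remote component could displace the full barycenter at almost no cost. An \emph{emulsion on $X$} is a family of pairwise disjoint drops $E_i$ of radii $r_i$ centered at $x_i$. The quantity of interest is
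\begin{equation}\label{eq.E}
\E(X):=\inf\Big\{\sum_i D(E_i):\ (E_i)\text{ is an emulsion on }X\Big\}.
\end{equation}

Drops need not be smooth, connected or bounded. The last condition in \eqref{eq.drop} only serves to locate them, as the next lemma shows.

\begin{lemma}\label{lem.center}
If $E$ has finite perimeter, $|E|=|B_r|$ and $|E\sd B_r(y)|\le tr^3$ with $t\le\eta/5$, then $E$ is a drop centered at some $x$ with $|x-y|\le tr/2$.
\end{lemma}

\begin{proof}
By scaling we take $r=1$ and $y=0$. For $|x|\le1$ we have $B_1\subset B_2(x)$, so the integral in \eqref{eq.drop} equals $-|B_1|x+e(x)$, where $e$ is continuous and $|e|\le2t$. By Brouwer's theorem it vanishes at some $x$ with $|x|\le t/2$. Moreover $|E\sd B_1(x)|\le t+2\pi|x|\le5t$.
\end{proof}

\subsection{The Morse--Witten energy}
Let $X$ be an $\e$-packing with $\e\le1/10$. We call $i$ and $j$ \emph{neighbors}, and write $i\sim j$, if $\delta_{ij}>-1/10$. In that case $n_{ij}$ is the unit vector pointing from $x_i$ to $x_j$. Sums over $i\sim j$ count each unordered pair once.

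If $j\ne k$ are neighbors of $i$, their distances to $x_i$ differ by at most $|r_j-r_k|+1/5$, whereas $|x_j-x_k|\ge|r_j-r_k|+19/10$. The triangle inequality yields
\begin{equation}\label{eq.sep}
|n_{ij}-n_{ik}|\ge\frac1{2\kappa}.
\end{equation}
In particular each index has at most $C$ neighbors.

The response of a sphere to a point force is described by the function
\begin{equation}\label{eq.G}
G(t):=-\frac1{4\pi}\Big(\frac12+\frac43t+t\log\frac{1-t}2\Big),\qquad -1\le t<1,
\end{equation}
of \cite{MW}; see Appendix~A. For forces $f_{ij}=f_{ji}\ge0$, indexed by pairs of neighbors, set
\begin{equation}\label{eq.Phi}
\Phi(f):=\sum_{i\sim j}\frac{f_{ij}^2}{4\pi}\Big(\log\frac{4\pi(r_i+r_j)}{f_{ij}}-\frac13\Big)
+\frac12\sum_i\sum_{j\ne k}f_{ij}f_{ik}\,G(n_{ij}\cdot n_{ik}).
\end{equation}
The last sum runs over ordered pairs of distinct neighbors of $i$. Then
\begin{multline}\label{eq.dPhi}
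\p_{ij}\Phi(f)=\frac{f_{ij}}{2\pi}\Big(\log\frac{4\pi(r_i+r_j)}{f_{ij}}-\frac56\Big)\\
+\sum_{k\ne j}f_{ik}G(n_{ij}\cdot n_{ik})+\sum_{k\ne i}f_{jk}G(n_{ji}\cdot n_{jk}).
\end{multline}
By \eqref{eq.sep}, the absolute values of the off-diagonal entries in any row of $D^2\Phi$ add up to at most $C$. The diagonal entries tend to $+\infty$ as the forces tend to $0$. We can therefore fix $f_0=f_0(\kappa)\le e^{-4\pi}$ so that, when all forces lie in $[0,f_0]$,
\begin{equation}\label{eq.f0}
\Phi(f)-|f|^2\text{ is convex},\qquad
\p_{ij}\Phi(f)\ge\frac{f_{ij}}{4\pi}\log\frac1{f_{ij}}\ \text{ if $f_{ij}$ is the largest force}.
\end{equation}
Here $|f|^2:=\sum_{i\sim j}f_{ij}^2$. With $f\cdot\delta:=\sum_{i\sim j}f_{ij}\delta_{ij}$, the \emph{Morse--Witten energy} is
\begin{equation}\label{eq.M}
\M(X):=\max\big\{f\cdot\delta-\Phi(f):\ 0\le f_{ij}\le f_0\big\}.
\end{equation}
From now on $f$ denotes the unique maximizer, and $F_i:=\max_jf_{ij}$, with $F_i:=0$ if $i$ has no neighbor. We always assume that $\e\le\e_0$, where $\e_0=\e_0(\kappa)<f_0$ is small.

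\begin{lemma}\label{lem.disc}
The forces satisfy $F_i\log(1/F_i)\le4\pi\e$, hence $F_i\le\e$, and
\begin{equation}\label{eq.kkt}
\delta_{ij}\le\p_{ij}\Phi(f),\quad\text{with equality if }f_{ij}>0.
\end{equation}
For every competitor $f'$ in \eqref{eq.M},
\begin{equation}\label{eq.conc}
f'\cdot\delta-\Phi(f')\le\M(X)-|f-f'|^2.
\end{equation}
Moreover
\begin{equation}\label{eq.Mid}
\M(X)=\Phi(f)-\frac{|f|^2}{4\pi}\ge|f|^2,
\end{equation}
and, if $\bar\delta:=\max\delta_{ij}$ is positive,
\begin{equation}\label{eq.Mlow}
\M(X)\ge\frac{\bar\delta^{\,2}}{2|\log\bar\delta|}.
\end{equation}
\end{lemma}

\begin{proof}
If $f_{ij}>0$, maximality gives $\p_{ij}\Phi(f)\le\delta_{ij}\le\e$. Applied to the largest force, this and \eqref{eq.f0} give the first bounds. Thus the constraint $f_{ij}\le f_0$ is inactive, and \eqref{eq.kkt} follows. Inequality \eqref{eq.conc} comes from the convexity in \eqref{eq.f0}, and the choice $f'=0$ gives $\M(X)\ge|f|^2$. By \eqref{eq.kkt} and \eqref{eq.dPhi},
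$$
f\cdot\delta=f\cdot D\Phi(f)=2\Phi(f)-\frac{|f|^2}{4\pi},
$$
which proves \eqref{eq.Mid}. For \eqref{eq.Mlow}, test \eqref{eq.M} with the single force $\bar\delta/|\log\bar\delta|$ on a pair of largest overlap.
\end{proof}

\begin{remark}
Relations \eqref{eq.dPhi} and \eqref{eq.kkt} constitute the force law. For equal radii it is the law of \cite{MW,HC}. Since $G$ changes sign, a force may act between two drops whose reference balls do not meet: a drop bulges when it is pressed elsewhere.\hfill\P
\end{remark}

\section{Linearization in the presence of contacts}\label{sec.lin}

We first attach contact regions and shapes to the forces. For $i\sim j$ define a pressure and a radius by
\begin{equation}\label{eq.pa}
p_{ij}:=\frac1{r_i}+\frac1{r_j},\qquad \pi a_{ij}^2\,p_{ij}=f_{ij}.
\end{equation}
Let $Z_{ij}=Z_{ji}$ be the solid cylinder of radius $a_{ij}$ and height $1/2$, with axis parallel to $n_{ij}$ and center $x_i+(r_i-\delta_{ij}/2)n_{ij}$. For $y\perp n_{ij}$ with $|y|<r_i$ put
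$$
\omega_{ij}(y):=\frac1{r_i}\Big(y+\sqrt{r_i^2-|y|^2}\,n_{ij}\Big)\in\Sp.
$$
The load on the $i$-th drop is the measure $\mu_i$ on $\Sp$ given by
$$
\int v\,d\mu_i:=\sum_jp_{ij}\int_{|y|<a_{ij}}v(\omega_{ij}(y))\,dy.
$$
The corresponding linearized displacement and shape are
\begin{equation}\label{eq.ui}
u_i(\omega):=-\int G(\omega\cdot\omega')\,d\mu_i(\omega'),\qquad E_i^*:=x_i+B_{r_i}[u_i].
\end{equation}

\begin{theorem}\label{thm}
There are $\e_0,C>0$, depending only on $\kappa$, such that every $\e$-packing $X$ with $\e\le\e_0$ satisfies
\begin{equation}\label{eq.main}
|\E(X)-\M(X)|\le C\e^{2/5}|f|^2\le C\e^{2/5}\M(X).
\end{equation}
Moreover, for every emulsion $(E_i)$ on $X$,
\begin{multline}\label{eq.shape}
\sum_i|E_i\sd E_i^*|^2+\sum_{i\sim j}|Z_{ij}\setminus(E_i\cup E_j)|\\
\le C\Big(\sum_iD(E_i)-\E(X)+\e^{2/5}|f|^2\Big).
\end{multline}
\end{theorem}

\begin{remark}
Both $|E_i^*\sd B^i|^2$ and the volume left in $Z_{ij}$ between two tangent balls are quadratic in the forces. Thus \eqref{eq.shape} says that, in an averaged sense, almost optimal drops have the shapes $E_i^*$ and close the gap over discs of radii $a_{ij}$.\hfill\P
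\end{remark}

\begin{remark}
The value of $p_{ij}$ is dictated by the Young--Laplace law. Under a contact pressure $p$, the sums of the principal curvatures of the two surfaces are $2/r_i-p$ and $2/r_j-p$. They must be opposite where the surfaces coincide. This observation is not used in the proof.\hfill\P
\end{remark}

The linearized energy of one drop is
$$
\Q(u):=\frac12\int_{\Sp}\big(|\nabla u|^2-2u^2\big)\,d\omega .
$$
We write $u=u^\parallel+u^\perp$, where $u^\parallel$ is the $L^2$-projection of $u$ onto the affine functions. By Appendix~A, $u_i=u_i^\perp$ and
\begin{equation}\label{eq.square}
\Q(u_i+v)=\Q(u_i)-\int v^\perp d\mu_i+\Q(v),\qquad \Q(u_i)=-\frac12\int u_i\,d\mu_i
\end{equation}
for every $v\in H^1(\Sp)$.

\begin{lemma}\label{lem.ui}
We have
\begin{equation}\label{eq.uib}
\|u_i\|_\infty\le CF_i\log\frac1{F_i},\qquad \|u_i\|_{H^1}^2\le CF_i^2\log\frac1{F_i},\qquad \|\nabla u_i\|_\infty\le CF_i^{1/4},
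\end{equation}
and
\begin{equation}\label{eq.Qsum}
\sum_i\Q(u_i)=\M(X)+O\Big(\sum_iF_i^{5/2}\Big).
\end{equation}
Further, there are numbers $d_{ij}$ with $d_{ij}+d_{ji}=\p_{ij}\Phi(f)$ such that, for $|y|\le c$,
\begin{equation}\label{eq.oneside}
u_i(\omega_{ij}(y))\le-d_{ij}+\frac{p_{ij}}4|y|^2+CF_i\big(|y|+F_i^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\mu_i$ has mass at most $CF_i$ and density at most $C$, and $G$ has a logarithmic singularity. This gives the first bound in \eqref{eq.uib}. The second follows from \eqref{eq.square} and \eqref{A.gap}. By \eqref{A.green} and elliptic regularity, $u_i$ is bounded in $C^{1,2/5}$, so the third follows from \eqref{A.int}.

For $|y|,|y'|\le1/2$ we have
$$
|\omega_{ij}(y)-\omega_{ij}(y')|=\frac{|y-y'|}{r_i}\big(1+O(|y|^2+|y'|^2)\big).
$$
Since $(1-\omega\cdot\omega')/2=|\omega-\omega'|^2/4$, formula \eqref{eq.G} gives
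$$
G\big(\omega_{ij}(y)\cdot\omega_{ij}(y')\big)=\frac1{4\pi}\Big(\log\frac{4r_i^2}{|y-y'|^2}-\frac{11}6\Big)+O(|y|+|y'|).
$$
Let $U_a(y)$ be the mean of $\log|y-y'|^2$ over the disc $|y'|<a$. It equals $\log|y|^2$ outside that disc and $\log a^2-1+|y|^2/a^2$ inside. Using \eqref{eq.sep} and $a_{ik}\le CF_i^{1/2}$ for the other contacts, we obtain for $|y|\le c$
\begin{multline}\label{eq.local}
-u_i(\omega_{ij}(y))=\frac{f_{ij}}{4\pi}\Big(\log(4r_i^2)-\frac{11}6-U_{a_{ij}}(y)\Big)\\
+\sum_{k\ne j}f_{ik}G(n_{ij}\cdot n_{ik})+O\big(F_i(|y|+F_i^{1/2})\big).
\end{multline}
The first term is absent if $f_{ij}=0$. The inequality $U_a(y)\le\log a^2-1+|y|^2/a^2$ holds for all $y$. Hence \eqref{eq.oneside} holds with
$$
d_{ij}:=\frac{f_{ij}}{4\pi}\Big(\log\frac{4r_i^2}{a_{ij}^2}-\frac56\Big)+\sum_{k\ne j}f_{ik}G(n_{ij}\cdot n_{ik}).
$$
By \eqref{eq.pa},
\begin{equation}\label{eq.logs}
\frac{4r_ir_j}{a_{ij}^2}=\frac{4\pi(r_i+r_j)}{f_{ij}},
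\end{equation}
so that $d_{ij}+d_{ji}=\p_{ij}\Phi(f)$.

Finally, the mean of $U_a$ over $|y|<a$ is $\log a^2-1/2$. Integrating \eqref{eq.local} and using \eqref{eq.square}, we get
$$
\Q(u_i)=\sum_j\frac{f_{ij}^2}{8\pi}\Big(\log\frac{4r_i^2}{a_{ij}^2}-\frac43\Big)
+\frac12\sum_{j\ne k}f_{ij}f_{ik}G(n_{ij}\cdot n_{ik})+O(F_i^{5/2}).
$$
By \eqref{eq.logs} the main terms add up to $\Phi(f)-|f|^2/(4\pi)$, which is $\M(X)$ by \eqref{eq.Mid}.
\end{proof}

The next proposition is the nonlinear part of the argument. It concerns a single drop subject to the pressure field
$$
q_i:=\sum_jp_{ij}\chi_{Z_{ij}},\qquad \|q_i\|_{L^\infty}\le C,\qquad \|q_i\|_{L^1}\le CF_i .
$$

\begin{proposition}\label{prop.one}
Every drop $E$ of radius $r_i$ centered at $x_i$ satisfies
\begin{equation}\label{eq.one}
D(E)+\int q_i(\chi_E-\chi_{B^i})\,dz\ge-\Q(u_i)+c|E\sd E_i^*|^2-CF_i^{12/5}.
\end{equation}
\end{proposition}

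\begin{proof}
We take $x_i=0$ and write $r:=r_i$. For any set $E$ of finite volume let
$$
V(E):=|E|-|B_r|,\qquad b(E):=\int_{E\cap B_{2r}}z\,dz,\qquad m(E):=|V(E)|+|b(E)|.
$$
Let $\tau\ge0$, and assume that $t:=\max\{F_i,\tau\}\le t_0$, with $t_0=t_0(\kappa)\le1$ small. Among the sets with $|E\sd B_r|\le\eta r^3$ consider
$$
\J(E):=P(E)-4\pi r^2+4m(E)+\int q_i(\chi_E-\chi_{B_r})\,dz-\tau|E\sd E_i^*|.
$$
We claim that
\begin{equation}\label{eq.claim}
\inf\J\ge-\Q(u_i)-C\tau^2-Ct^{12/5}.
\end{equation}
A drop $E$ has $m(E)=0$ and $|E\sd E_i^*|\le C$. So \eqref{eq.one} follows from \eqref{eq.claim} upon choosing $\tau=c'|E\sd E_i^*|$ with $c'$ small. The claim is proved in four steps. Note that $\J-P$ is Lipschitz for the distance $|E\sd E'|$, with a constant $\Lambda=\Lambda(\kappa)$ independent of $\eta$.
\medskip

\noindent{\sf Step~1: Confinement.}
Let $E$ be admissible and set $v(\rho):=|E\setminus B_\rho|\le\eta\kappa^3$ for $r<\rho<2r$. The sets $E\cap B_\rho$ are admissible, and for a.e.\ $\rho$
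$$
P(E\cap B_\rho)+P(E\setminus B_\rho)=P(E)+2|v'(\rho)|.
$$
Suppose that $\J(E\cap B_\rho)>\J(E)$ for all $\rho\in(r,2r)$. Then $v>0$ on this interval, and \eqref{eq.iso} gives $cv^{2/3}\le2|v'|+\Lambda v$ almost everywhere. For $\eta$ small this implies $(v^{1/3})'\le-c/12$. For $\eta$ smaller still, this contradicts $v>0$. We fix such an $\eta$.

It thus suffices to minimize $\J$ among admissible subsets of $B_{2r}$, which we regard as subsets of $\R^3$. A minimizer exists by the direct method, and we now denote it by $E$.
\medskip

\noindent{\sf Step~2: Regularity.}
Since $\J(E)\le\J(B_r)$,
\begin{equation}\label{eq.compare}
P(E)-4\pi r^2+4m(E)\le\Big|\int q_i(\chi_E-\chi_{B_r})\,dz\Big|+\tau|E\sd B_r|\le Ct.
\end{equation}
The isoperimetric inequality gives $P(E)\ge4\pi r^2-3|V(E)|$, so $m(E)\le Ct$ and $P(E)\le4\pi r^2+Ct$. Along any sequence of data with $t\to0$, every $L^1$-limit of the minimizers is therefore a ball of the limiting radius with barycenter $0$. By compactness, $|E\sd B_r|\to0$ as $t\to0$, uniformly in the data.

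In particular $|E\sd B_r|\le\eta/2$. Choose $\rho_0$ with $|B_{\rho_0}|\le\eta/2$. If $E\sd E'$ lies in a ball of radius $\rho_0$, then $E'\cap B_{2r}$ is admissible, and
$$
P(E)\le P(E'\cap B_{2r})+\Lambda|E\sd E'|\le P(E')+\Lambda|E\sd E'|.
$$
By (R), $E=B_r[u]$ with $\|u\|_{C^{1,2/5}}\le\sigma$, where $\sigma$ is as small as we wish if $t_0$ is small.
\medskip

\noindent{\sf Step~3: Expansion and a priori bounds.}
Write $m:=m(E)$ and
$$
\varrho(u):=\big(\|u\|_\infty+\|\nabla u\|_\infty^2\big)\|u\|_{H^1}^2 .
$$
From \eqref{A.vb},
\begin{equation}\label{eq.low}
\|u^\parallel\|_{C^1}\le C\big(m+\|u\|_{L^2}^2\big).
\end{equation}
Together with \eqref{A.area} and \eqref{A.gap}, and since $m$ is small, this yields
\begin{equation}\label{eq.coer}
P(E)-4\pi r^2+4m\ge\Q(u^\perp)+m-C\varrho(u)\ge c\|u\|_{H^1}^2 .
\end{equation}
The last inequality holds for $\sigma$ small, because $\|u\|_{H^1}^2\le C(\Q(u^\perp)+m^2+\varrho(u))$.

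We turn to the pressure term. Fix a neighbor $j$ and $y\perp n_{ij}$ with $|y|<a_{ij}$. Inside $Z_{ij}$, the line $y+\R n_{ij}$ crosses $\p E$ exactly once, at a point $(r+u(\tilde\omega))\tilde\omega$. The component of $\tilde\omega$ orthogonal to $n_{ij}$ is $y/(r+u(\tilde\omega))$, so $|\tilde\omega-\omega_{ij}(y)|\le Ca_{ij}\|u\|_\infty$. The height of that point above $\p B_r$ is
$$
\sqrt{(r+u(\tilde\omega))^2-|y|^2}-\sqrt{r^2-|y|^2}
=u(\tilde\omega)\big(1+O(a_{ij}^2)\big)=u(\omega_{ij}(y))+O(a_{ij}\|u\|_\infty).
$$
Multiplying by $p_{ij}$, integrating in $y$ and summing over $j$, we find
\begin{equation}\label{eq.work}
\int q_i(\chi_E-\chi_{B_r})\,dz=\int u\,d\mu_i+O\big(t^{3/2}\|u\|_\infty\big).
\end{equation}

By \eqref{eq.compare}, \eqref{eq.coer}, \eqref{eq.work} and \eqref{A.int},
$$
\|u\|_{H^1}^2\le Ct\|u\|_\infty\le Ct\|u\|_{H^1}^{38/39}.
$$
Using \eqref{A.int} once more, we conclude that
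\begin{equation}\label{eq.apriori}
\|u\|_{H^1}\le Ct^{39/40},\quad \|u\|_\infty\le Ct^{19/20},\quad \|\nabla u\|_\infty\le Ct^{1/4},\quad \varrho(u)\le Ct^{12/5}.
\end{equation}
\medskip

\noindent{\sf Step~4: Conclusion.}
Let $K:=\Q(u^\perp-u_i)\ge0$. By \eqref{eq.square},
$$
\Q(u^\perp)+\int u^\perp d\mu_i=K-\Q(u_i).
$$
By \eqref{eq.low} and \eqref{A.gap},
$$
\Big|\int u^\parallel d\mu_i\Big|\le Ct\big(m+\|u\|_{L^2}^2\big),\qquad
|E\sd E_i^*|\le C\|u-u_i\|_{L^1}\le C\big(K^{1/2}+m+\|u\|_{L^2}^2\big).
$$
Combining these with \eqref{eq.coer}--\eqref{eq.apriori} gives
$$
\J(E)\ge-\Q(u_i)+K-C\tau K^{1/2}+(1-Ct)m-Ct^{12/5}.
$$
Young's inequality yields \eqref{eq.claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemma~\ref{lem.disc}, $\sum_iF_i^{12/5}\le2\e^{2/5}|f|^2$ and $|f|^2\le\M(X)$. So it is enough to bound all errors by $C\sum_iF_i^{12/5}$.
\medskip

\noindent{\sf Step~1: Lower bound.}
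Let $(E_i)$ be an emulsion on $X$, and let $L_{ij}:=|Z_{ij}\setminus(E_i\cup E_j)|$. Since $E_i$ and $E_j$ are disjoint,
$$
|E_i\cap Z_{ij}|+|E_j\cap Z_{ij}|-|Z_{ij}|=-L_{ij}.
$$
For the reference balls, integration along lines parallel to the axis gives
\begin{align*}
p_{ij}\big(|B^i\cap Z_{ij}|+|B^j\cap Z_{ij}|-|Z_{ij}|\big)
&=p_{ij}\int_{|y|<a_{ij}}\Big(\delta_{ij}-\frac{p_{ij}}2|y|^2+O(|y|^4)\Big)dy\\
&=f_{ij}\delta_{ij}-\frac{f_{ij}^2}{4\pi}+O(f_{ij}^3).
\end{align*}
By \eqref{eq.M} and \eqref{eq.Mid}, $f\cdot\delta-|f|^2/(4\pi)=2\M(X)$. Therefore
$$
\sum_i\int q_i(\chi_{E_i}-\chi_{B^i})\,dz=-\sum_{i\sim j}p_{ij}L_{ij}-2\M(X)+O\Big(\sum_iF_i^3\Big).
$$
We sum \eqref{eq.one} over $i$ and use \eqref{eq.Qsum} to obtain
\begin{equation}\label{eq.lower}
\sum_iD(E_i)\ge\M(X)+c\sum_i|E_i\sd E_i^*|^2+\sum_{i\sim j}p_{ij}L_{ij}-C\sum_iF_i^{12/5}.
\end{equation}
\medskip

\noindent{\sf Step~2: A competitor.}
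The sets $E_i^*$ may overlap slightly, and they satisfy \eqref{eq.drop} only approximately. We retract them near the contacts and restore the constraints away from the contacts, so that the corrections do not propagate through the packing.

Set $F_{ij}:=\max\{F_i,F_j\}$ and $\bar F_i:=\max_jF_{ij}$, with $\bar F_i:=0$ if $i$ has no neighbor. Let $\psi_{ij}:\Sp\to[0,1]$ be rotated copies of a fixed smooth function, equal to $1$ where $|\omega-n_{ij}|\le\theta$ and to $0$ where $|\omega-n_{ij}|\ge2\theta$. By \eqref{eq.sep} we can fix $\theta=\theta(\kappa)$ so that, for each $i$, their supports are disjoint and $\vartheta_i:=1-\sum_j\psi_{ij}$ satisfies
\begin{equation}\label{eq.gram}
\int_{\Sp}\vartheta_ih^2\,d\omega\ge\frac12\int_{\Sp}h^2\,d\omega\quad\text{for every affine function }h.
\end{equation}
We look for $E_i=x_i+B_{r_i}[v_i]$ with
$$
v_i:=u_i-\sum_jF_{ij}^{7/5}\psi_{ij}+\vartheta_ih_i,\qquad h_i\text{ affine}.
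$$
The volume and barycenter conditions are four polynomial equations for the four coefficients of $h_i$. By \eqref{A.vb}, \eqref{eq.uib} and $u_i^\parallel=0$, their residual at $h_i=0$ is $O(\bar F_i^{7/5})$. By \eqref{eq.gram} their differential at $h_i=0$ has a uniformly bounded inverse, and their second derivatives are locally bounded. The inverse function theorem provides a solution with $\|h_i\|_{C^1}\le C\bar F_i^{7/5}$.

Thus $\|v_i-u_i\|_{C^1}\le C\bar F_i^{7/5}$ and $\|v_i\|_\infty\le C\e$, and $E_i$ is a drop centered at $x_i$. By \eqref{eq.uib}, $\varrho(v_i)\le C\bar F_i^{12/5}$. So \eqref{A.area} and \eqref{eq.square} give
$$
D(E_i)=\Q(v_i)+O(\varrho(v_i))=\Q(u_i)+O(\bar F_i^{12/5}).
$$
The number of neighbors is bounded, so \eqref{eq.Qsum} yields
\begin{equation}\label{eq.upper}
\sum_iD(E_i)\le\M(X)+C\sum_iF_i^{12/5}.
\end{equation}
\medskip

\noindent{\sf Step~3: Disjointness.}
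Since $\|v_i\|_\infty\le C\e$, only neighbors can intersect. Suppose that $i\sim j$ and $z\in E_i\cap E_j$. For $l\in\{i,j\}$ let $\rho_l:=|z-x_l|$, and let $y$ be the common component of the vectors $z-x_l$ orthogonal to $n_{ij}$. Then
\begin{equation}\label{eq.geom}
r_i+r_j-\delta_{ij}\le\sum_{l=i,j}\sqrt{\rho_l^2-|y|^2}\le\sum_{l=i,j}\Big(\rho_l-\frac{|y|^2}{2\rho_l}\Big).
\end{equation}
As $\rho_l\le r_l+C\e$ and $\delta_{ij}\le\e$, we get $|\rho_l-r_l|+|y|^2\le C\e$. The directions of $z-x_i$ and $z-x_j$ are therefore within $\theta$ of $n_{ij}$ and $n_{ji}$. With $F:=F_{ij}$ and $y_l:=r_ly/\rho_l$, it follows that
\begin{equation}\label{eq.rho}
\rho_i<r_i+u_i(\omega_{ij}(y_i))-F^{7/5},\qquad \rho_j<r_j+u_j(\omega_{ji}(y_j))-F^{7/5}.
\end{equation}

If $F=0$, then $u_i=u_j=0$, and $\delta_{ij}\le0$ by \eqref{eq.kkt}. This contradicts \eqref{eq.geom} and \eqref{eq.rho}.

If $F>0$, put $\lambda:=F\log(1/F)$. By \eqref{eq.kkt} and \eqref{eq.uib}, the numbers $\delta_{ij}$, $\|u_i\|_\infty$ and $\|u_j\|_\infty$ are at most $C\lambda$. Hence \eqref{eq.geom} and \eqref{eq.rho} improve the previous bound to $|\rho_l-r_l|+|y|^2\le C\lambda$. In particular,
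$$
\frac{p_{ij}}4\big(|y_i|^2+|y_j|^2\big)-\sum_{l=i,j}\frac{|y|^2}{2\rho_l}=O(\lambda^2).
$$
Inserting \eqref{eq.rho} and \eqref{eq.oneside} in \eqref{eq.geom}, we obtain
$$
-\delta_{ij}\le-\p_{ij}\Phi(f)-2F^{7/5}+C\big(F\lambda^{1/2}+\lambda^2\big)<-\p_{ij}\Phi(f)
$$
for $\e_0$ small. This contradicts \eqref{eq.kkt}.

So $(E_i)$ is an emulsion on $X$. Estimates \eqref{eq.lower} and \eqref{eq.upper} now give both \eqref{eq.main} and \eqref{eq.shape}.
\end{proof}

\section{The macroscopic response of an emulsion}\label{sec.many}

\subsection{Comparison with pair interactions}
For small $\e$ let $\ell=\ell(\e)>1$ solve $\ell=\log(\ell/\e)$, so that $\ell=|\log\e|+\log|\log\e|+o(1)$. For $s_{ij}=s_{ji}\ge0$ define
$$
R_X(s):=\sum_{i\sim j}s_{ij}^2\Big(\log\frac{2(r_i+r_j)}{s_{ij}}-\frac13\Big)+2\pi\sum_i\sum_{j\ne k}s_{ij}s_{ik}\,G(n_{ij}\cdot n_{ik}).
$$

\begin{proposition}\label{prop.harm}
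Fix $K\ge1$. Let $X$ be a $K\e$-packing of $N$ balls and $s_{ij}:=(\delta_{ij})_+/\e$. Then, as $\e\to0$,
\begin{equation}\label{eq.harm}
\E(X)=\frac{\pi\e^2}{\ell}\Big(|s|^2-\frac{R_X(s)}{\ell}+O\Big(\frac N{\ell^2}\Big)\Big),
\end{equation}
with constants that depend only on $\kappa$ and $K$.
\end{proposition}

\begin{proof}
In the variables $\sigma:=\ell f'/(2\pi\e)$,
$$
f'\cdot\delta-\Phi(f')=\frac{\pi\e^2}\ell\Big(\frac2\e\,\sigma\cdot\delta-|\sigma|^2-\frac{R_X(\sigma)}\ell\Big).
$$
The choice $\sigma=s$ gives the required lower bound for $\M(X)$. By Lemma~\ref{lem.disc} the components of the maximizing $\sigma$ are bounded, and on bounded components the partial derivatives of $R_X$ are bounded. For $\sigma\ge0$ we also have $2\sigma\cdot\delta/\e-|\sigma|^2\le|s|^2-|\sigma-s|^2$. So the bracket above is at most
$$
|s|^2-\frac{R_X(s)}\ell-|\sigma-s|^2+\frac{C\sqrt N}\ell|\sigma-s|\le|s|^2-\frac{R_X(s)}\ell+\frac{CN}{\ell^2}.
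$$
This proves \eqref{eq.harm} for $\M(X)$. By \eqref{eq.main}, the difference $\E(X)-\M(X)$ is absorbed in the remainder.
\end{proof}

To leading order, then, drops are harmonic balls of stiffness $2\pi/|\log\e|$, whatever their radii. The error per drop is uniform, so this applies to disordered packings as well as to periodic ones.

\begin{remark}
No pair potential captures the next order. Let $X_2$ consist of two unit balls with overlap $\e$. Let $X_3$ consist of three unit balls with $\delta_{12}=\delta_{13}=\e$ and a fixed angle $\beta\in(\pi/3,\pi]$ between $n_{12}$ and $n_{13}$. For small $\e$ the balls $2$ and $3$ are disjoint, so that pair has zero energy. By \eqref{eq.harm},
$$
\E(X_3)-2\E(X_2)=-4\pi^2G(\cos\beta)\frac{\e^2}{\ell^2}+O\Big(\frac{\e^2}{\ell^3}\Big).
$$
The coefficient of $\e^2/\ell^2$ is $\pi/2$ for $\beta=\pi/2$ and $-5\pi/6$ for $\beta=\pi$. Any pairwise additive model thus makes a relative error of at least $c/|\log\e|$ on one of these configurations, whereas the error in \eqref{eq.main} is a power of $\e$.\hfill\P
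\end{remark}

\subsection{Elasticity near a jammed packing}
So far the centers were prescribed. We now release them. Let $X^0=(x_i^0,r_i)$ be a $0$-packing in a torus $\R^3/\Gamma$, and call $\{i,j\}$ a contact if its overlap is $0$. For a $3\times3$ matrix $A$ and $w\in(\R^3)^N$, the linearized overlap at a contact is
$$
e_{ij}(A,w):=-n_{ij}\cdot\big((r_i+r_j)An_{ij}+w_j-w_i\big).
$$
We assume that $X^0$ is \emph{jammed}: if $e_{ij}(0,w)\le0$ at all contacts, then all the $w_i$ are equal. In this subsection constants may depend on $X^0$ and $A$. By homogeneity and compactness,
\begin{equation}\label{eq.jam}
\max e_{ij}(A,w)_+\ge c|w|-C\quad\text{if }\sum_iw_i=0.
\end{equation}
Hence
$$
W(A):=\min_w|e(A,w)_+|^2
$$
is attained at some $w^A$. Set $s^A:=e(A,w^A)_+$, extended by $0$ to the other pairs of neighbors. For real $t,t'$ we have $t_+^2\ge(t'_+)^2+2t'_+(t-t')+(t_+-t'_+)^2$. Summing over the contacts and using the optimality of $w^A$, we get
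\begin{equation}\label{eq.strong}
|e(A,w)_+|^2\ge W(A)+|e(A,w)_+-s^A|^2 .
\end{equation}
In particular $s^A$ does not depend on the choice of $w^A$.

Let $\T_\e:=\R^3/(I+\e A)\Gamma$ and $y_i:=(I+\e A)x_i^0$. Denote by $\mathcal A_\e$ the class of families of disjoint sets $E_i\subset\T_\e$ of finite perimeter with
$$
|E_i|=|B_{r_i}|,\qquad |E_i\sd B_{r_i}(y_i)|\le\eta_1 ,
$$
where $\eta_1>0$ is small and independent of $\e$.

\begin{theorem}\label{thm.per}
If $X^0$ is jammed and $\eta_1$ is small enough, then, as $\e\to0$,
\begin{equation}\label{eq.per}
\min_{\mathcal A_\e}\sum_iD(E_i)=\frac{\pi\e^2}\ell\Big(W(A)-\frac{R_{X^0}(s^A)}\ell+O\Big(\frac1{\ell^2}\Big)\Big).
\end{equation}
After a common translation, every minimizer satisfies $|E_i\sd B_{r_i}(y_i)|\le C\e$. It is therefore an $L^1$-local minimizer of the total perimeter among all disjoint families in $\T_\e$ with the same volumes.
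\end{theorem}

\begin{proof}
Minimizers exist by the direct method. Consider a configuration $X$ with centers $x_i=y_i+\xi+\e w_i$, where $\xi\in\R^3$ and $\e|w|\le C\eta_1$. At the contacts of $X^0$,
\begin{equation}\label{eq.linov}
\delta_{ij}=\e\,e_{ij}(A,w)+O\big(\e^2(1+|w|)^2\big),
\end{equation}
and all other overlaps are negative. If $|w|\le C$, Proposition~\ref{prop.harm} gives
\begin{equation}\label{eq.Ew}
\E(X)=\frac{\pi\e^2}\ell\Big(|e(A,w)_+|^2-\frac{R_{X^0}(e(A,w)_+)}\ell+O\Big(\frac1{\ell^2}\Big)\Big).
\end{equation}
For $\xi=0$ and $w=w^A$, the competitor built in the proof of Theorem~\ref{thm} belongs to $\mathcal A_\e$. This proves the upper bound in \eqref{eq.per}.

Let $(E_i)$ be a minimizer. By Lemma~\ref{lem.center} it is an emulsion on a configuration $X$ as above, and we may choose $\xi$ so that $\sum_iw_i=0$. For $\eta_1$ and $\e$ small, Theorem~\ref{thm} applies and gives $\M(X)\le2\E(X)\le C\e^2/|\log\e|$. By \eqref{eq.Mlow}, all overlaps are at most $C\e$. Since $\e|w|\le C\eta_1$ is small, \eqref{eq.jam} and \eqref{eq.linov} force $|w|\le C$. The lower bound now follows from \eqref{eq.Ew}, \eqref{eq.strong}, the local Lipschitz continuity of $R_{X^0}$ and Young's inequality.

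Finally, \eqref{eq.shape} and \eqref{eq.uib} give $|E_i\sd B_{r_i}(x_i)|\le C\e$. After translation by $-\xi$ the family has the same energy, and the constraint involving $\eta_1$ is not active.
\end{proof}

\begin{remark}
If $X^0$ has a contact, then $W(-I)>0$. Indeed, $e_{ij}(-I,w)\le0$ implies $e_{ij}(0,w)<0$, and this cannot hold at all contacts of a jammed packing. Under uniform compression, the energy at volume fraction $\phi$ is therefore of exact order $(\phi-\phi_0)^2/|\log(\phi-\phi_0)|$, where $\phi_0$ is the density of $X^0$.\hfill\P
\end{remark}

\subsection{The equation of state}
We end with global minimizers in large boxes. Here $\T=\R^3$ and $Q_L:=(-L/2,L/2)^3$. Let $\zeta:[1,\kappa]\to(-\infty,\Pi]$ be any function, which plays the role of a chemical potential for drops of each size. The osmotic pressure of the ground state is
$$
\Pp(\zeta):=\limsup_{L\to\infty}\frac1{L^3}\sup\sum_i\big(\zeta(r_i)-D(E_i)\big).
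$$
The supremum is over all finite families of disjoint sets $E_i\subset Q_L$ of finite perimeter with $|E_i|=|B_{r_i}|$ and $r_i\in[1,\kappa]$. Nothing is assumed about their shapes. For $k>0$, the pressure of Morse--Witten particles with stiffness factor $k$ is
$$
\Pp_k(\zeta):=\limsup_{L\to\infty}\frac1{L^3}\sup\Big(\sum_i\zeta(r_i)-k\M(X)\Big),
$$
where the supremum is over the $\e_0$-packings with centers in $Q_L$.

\begin{theorem}\label{thm.eos}
If $\Pi>0$ is small enough, depending only on $\kappa$, then
$$
\Pp_{1+C\Pi^{1/6}}(\zeta)\le\Pp(\zeta)\le\Pp_{1-C\Pi^{1/6}}(\zeta).
$$
\end{theorem}

\begin{proof}
Take a competitor for $\Pp(\zeta)$. Discarding the sets with $D(E_i)>\Pi$ increases its value. By \eqref{eq.fmp} and Lemma~\ref{lem.center}, the remaining sets form an emulsion on a configuration $X$ with centers in $Q_{L+2\kappa}$ and $|E_i\sd B^i|\le C\Pi^{1/2}$. Thus $|B^i\cap B^j|\le C\Pi^{1/2}$, and all overlaps are at most $C\Pi^{1/4}$. If $\delta_{ij}>0$, Theorem~\ref{thm} and \eqref{eq.Mlow}, applied to this pair alone, give $\delta_{ij}^2/|\log\delta_{ij}|\le C\Pi$. So $X$ is a $\Pi^{5/12}$-packing, and \eqref{eq.main} yields $\sum_iD(E_i)\ge(1-C\Pi^{1/6})\M(X)$. This proves the second inequality.

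Conversely, take a competitor $X$ for $\Pp_k(\zeta)$ with $k\ge1$. If $F_i^2>\Pi$ for some $i$, remove the $i$-th ball. This amounts to setting its forces to zero in \eqref{eq.M}. By \eqref{eq.conc}, $\M$ decreases by more than $\Pi$, so the value of the competitor increases. After finitely many removals all forces are at most $\Pi^{1/2}$. By \eqref{eq.kkt} the overlaps are then at most $C\Pi^{1/2}|\log\Pi|\le\Pi^{5/12}$. The emulsion built in the proof of Theorem~\ref{thm} lies in $Q_{L+4\kappa}$ and has excess area at most $(1+C\Pi^{1/6})\M(X)$. This proves the first inequality.
\end{proof}

\begin{remark}
Theorem~\ref{thm.eos} requires no knowledge of the densest packings of balls of the given sizes, and it does not identify them. It shows that near those packings the free boundary problem may be replaced by the particle problem, at the price of a relative change $O(\Pi^{1/6})$ in the surface tension.\hfill\P
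\end{remark}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

This appendix gathers the computations on the sphere that were used above.

The eigenvalues of $-\Delta$ on $\Sp$ are $l(l+1)$, $l\ge0$, and the affine functions are spanned by the modes $l=0,1$. Consequently
\begin{equation}\label{A.gap}
\Q(u)=\Q(u^\perp)-\frac1{4\pi}\Big(\int_{\Sp}u\,d\omega\Big)^2,\qquad
\Q(u^\perp)\ge\frac13\|\nabla u^\perp\|_{L^2}^2\ge c\|u^\perp\|_{H^1}^2 .
\end{equation}
This splitting is classical \cite{Fu}. We use it in the form given in \cite[Appendix~A]{CFLM}, where it provides estimates that are uniform in the number of liquid inclusions of an elastic solid.

For a function $g$ of $t=\omega\cdot n$ one has $\Delta g=((1-t^2)g')'$. The function $g(t)=t\log\frac{1-t}2$ satisfies
$$
\Delta g+2g=-2-3t\quad(t<1),\qquad\int_{-1}^1g\,dt=-1,\qquad\int_{-1}^1tg\,dt=-\frac89 .
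$$
Also $G(\omega\cdot n)=-\frac1{2\pi}\log|\omega-n|+O(1)$ near $n$. It follows that $G(\omega\cdot n)$ is orthogonal to the affine functions and that
\begin{equation}\label{A.green}
(-\Delta-2)\,G(\omega\cdot n)=\boldsymbol\delta_n-\frac{1+3\,\omega\cdot n}{4\pi},
\end{equation}
where $\boldsymbol\delta_n$ is the Dirac mass at $n$. The right-hand side is the distribution $v\mapsto v^\perp(n)$. Thus the function $u_i$ in \eqref{eq.ui} satisfies $u_i^\parallel=0$ and
$$
\int_{\Sp}(\nabla u_i\cdot\nabla v-2u_iv)\,d\omega=-\int v^\perp d\mu_i\quad\text{for every }v\in H^1(\Sp),
$$
which gives \eqref{eq.square}.

Let $E=B_r[u]$ with $\|u\|_{C^1}\le1/2$. Polar coordinates give
\begin{equation}\label{A.vb}
\begin{aligned}
|E|-|B_r|&=\int_{\Sp}\Big(r^2u+ru^2+\frac{u^3}3\Big)d\omega,\\
\int_Ez\,dz&=\int_{\Sp}\frac{(r+u)^4}4\,\omega\,d\omega=r^3\int_{\Sp}u\,\omega\,d\omega+O(\|u\|_{L^2}^2).
\end{aligned}
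\end{equation}
The area element of $\p E$ is
$$
(r+u)\sqrt{(r+u)^2+|\nabla u|^2}=(r+u)^2+\frac12|\nabla u|^2+O(|\nabla u|^4).
$$
Therefore
\begin{equation}\label{A.area}
P(E)-4\pi r^2=\frac2r\big(|E|-|B_r|\big)+\Q(u)+O\big((\|u\|_\infty+\|\nabla u\|_\infty^2)\|u\|_{H^1}^2\big).
\end{equation}

Finally, if $\|u\|_{C^{1,2/5}}\le C$, then
\begin{equation}\label{A.int}
\|u\|_\infty\le C\|u\|_{H^1}^{38/39},\qquad\|\nabla u\|_\infty\le C\|\nabla u\|_{L^2}^{2/7}.
\end{equation}
The first inequality follows from the embedding $W^{1,p}(\Sp)\subset L^\infty(\Sp)$ for $p=39/19$, together with $\|u\|_{W^{1,p}}^p\le C\|u\|_{H^1}^2$. For the second, set $S:=\|\nabla u\|_\infty$. Then $|\nabla u|\ge S/2$ on a cap of radius $cS^{5/2}$, whence $\|\nabla u\|_{L^2}\ge cS^{7/2}$.

\end{document}
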